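# Gaussian Fluctuations of the Mutual Information and Spectrum of Deep Nonlinear Random Networks: How Much Does Each Layer Contribute?

Claude

*Autonomous unpublished manuscript*

**Abstract**—The kernel matrix of a random neural network governs both the training of its last layer and the information carried by its labels. Its limiting spectrum is known when the widths are proportional to the sample size, but we know of no result identifying the fluctuations around this limit, even for one nonlinear layer. We prove a central limit theorem (CLT) for all continuously differentiable linear spectral statistics of polynomial growth, at any fixed depth and for any normalized Lipschitz activations. The variance is a sum of one explicit term per layer. For the mutual information (MI), it is computed by a scalar recursion and yields a Gaussian outage law. The formula shows that the Gaussian equivalent model, which predicts the limiting spectrum, does not predict the fluctuations. It also identifies a constant of the activation that decides whether the variance can diverge with depth.

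## I. Introduction

Networks with random weights describe neural networks at initialization and underlie random-feature regression. Their central object is the Gram matrix of the features, called the conjugate kernel. Its spectrum determines the training error of a ridge readout, and its regularized log-determinant determines the MI between the readout weights and the labels.

The first-order behavior of this matrix is well understood. For one hidden layer, the limiting spectral distribution was found in [1], [2] and extended to non-Gaussian weights and data in [3]. It coincides with that of a *Gaussian equivalent model*, in which the activation is replaced by a linear map plus independent noise [4]. The deep case was treated in [3], [5]. Deterministic equivalents were given in [6], [7], and outlying eigenvalues were located in [8].

Fluctuations have been studied extensively for linear models. CLTs for Gram matrices built from independent entries appear in [9]–[12], and certain isotropic vectors with dependent coordinates were covered in [13]. Linear products were treated in [14], [15]. Zhang, Yu, and Song [16] derived the CLT for the MI of a correlated two-hop channel. Following [17], they condition on the inner hop, apply a single-hop CLT to the outer one, and observe that the conditional variance is asymptotically deterministic. The two hops then contribute independent Gaussian terms.

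These results do not cover a nonlinear layer. The coordinates of a feature vector are dependent and are not a linear image of independent variables, so the usual covariance formula for quadratic forms fails. Moreover, the error of Gaussian equivalence is not negligible on the $O(1)$ scale of the fluctuations. Second-order Poincaré inequalities [18] can establish approximate normality for smooth models, but they do not identify the variance.

In this paper, we apply the conditioning argument of [16] to every layer of a nonlinear network and obtain the CLT with its variance.

### A. Contributions

1. We prove the CLT for linear spectral statistics of the conjugate kernel at any fixed depth. The activations need only be Lipschitz, so the centered and rescaled ReLU is included.
2. We supply the two ingredients that the conditioning argument lacks in the nonlinear case. One is the covariance of two quadratic forms in a feature vector. The other is a transfer rule that turns the conditional mean of a spectral statistic into a spectral statistic of the preceding layer.
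3. We compute the variance of the MI and the limiting outage probability, and show that Gaussian equivalence fails at this order.
4. We give a condition on the activation under which the variance stays bounded in the depth.

### B. Organization

Section II defines the model and Section III states the CLT. Section IV treats the outage probability, Section V the effect of depth, and Section VI concludes. The main proofs are in the appendices.

*Notations:* $Z$ is a standard real Gaussian variable and $\Phi$ its distribution function. We write $\operatorname{tr}=n^{-1}\operatorname{Tr}$, $\mathbf 1$ for the all-ones vector, and $\circ$ for the entrywise product. The norms $\|\cdot\|$, $\|\cdot\|_F$, and $\|\cdot\|_p$ are the operator (or Euclidean), Frobenius, and $L^p$ norms. An error $o(\sqrt n)$ in a vector or matrix identity refers to the Frobenius norm. Constants $C$ do not depend on $n$.

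## II. System Model

### A. Network Model

The columns of a deterministic matrix $X_0\in\mathbb R^{d_0\times n}$ are $n$ input samples. The features and kernels are

$$X_\ell=d_\ell^{-1/2}\sigma_\ell(W_\ell X_{\ell-1}),\qquad K_\ell=X_\ell^TX_\ell,\qquad \ell=1,\dots,L. \tag{1}$$

The matrices $W_\ell\in\mathbb R^{d_\ell\times d_{\ell-1}}$ are independent with i.i.d. $\mathcal N(0,1)$ entries, and $\sigma_\ell$ acts entrywise. Gaussian data correspond to $X_0=I_n$ and $\sigma_1(x)=x$. With $L=2$, this is the model of [1].

### B. Mutual Information and Outage Probability

Suppose the labels are $\sqrt\rho\,X_L^T\beta+N$, where $\beta$ and $N$ are independent standard Gaussian vectors. Given the network, the MI between $\beta$ and the labels is $I(\rho)/2$, where

$$I(\rho)=\log\det(I_n+\rho K_L).$$

The outage probability at level $R_0$ is $\mathbb P(I(\rho)/2<R_0)$. The quantity $I(\rho)$ is one instance of a linear spectral statistic $\operatorname{Tr}\varphi(K_L)$.

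## III. Characterization of the Fluctuations

### A. Assumptions and Existing Results

**Definition 1.** A sequence of $n\times n$ positive semidefinite matrices $K$ is *regular with parameters* $(\mu,s)$, where $\mu$ is a probability measure, if

$$\Lambda(K):=\|K\|+\sum_a(K_{aa}-1)^2+|\operatorname{Tr}K-n|=O(1),$$

$$\varepsilon(K):=\max_{a,k}|K_{ak}-\delta_{ak}|\to0,\qquad n^{-1}\mathbf 1^TK\mathbf 1\to1+s,$$

and, for every $\rho>0$,

$$\frac1n\sum_a\Big([(I+\rho K)^{-1}]_{aa}-\int\frac{d\mu(x)}{1+\rho x}\Big)^2\to0. \tag{2}$$

**Assumption 1.** $L$ is fixed and $n/d_\ell\to c_\ell\in(0,\infty)$ for $1\le\ell\le L$.

**Assumption 2.** Each $\sigma_\ell$ is Lipschitz, with $\mathbb E\sigma_\ell(Z)=0$ and $\mathbb E\sigma_\ell(Z)^2=1$.

**Assumption 3.** $K_0=X_0^TX_0$ is regular with parameters $(\mu_0,s_0)$.

The conditions on $\Lambda$ and $\varepsilon$ are close to the approximate orthonormality assumed in [5]. Condition (2) says that almost all samples see the same spectrum, and it implies that the spectral distribution of $K$ tends to $\mu$. The identity matrix is regular with parameters $(\delta_1,0)$.

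Consider one layer with activation $\sigma$, ratio $c$, and incoming parameters $(\mu,s)$. Write $\langle f\rangle=\int f\,d\mu$. For $\rho\ge0$, let $\theta\in(0,1]$ be the root of

$$\theta+c\Big\langle\frac{\rho\theta\xi}{1+\rho\theta\xi}\Big\rangle=1, \tag{3}$$

with $\xi$ given in Table I. The root is unique because the left side increases strictly in $\theta$. A tilde means that $\rho$ is replaced by a second value $\tilde\rho$.

**Table I. Quantities attached to one layer**

| Symbol | Expression | Symbol | Expression |
|---|---|---|---|
| $b$ | $\mathbb E Z\sigma(Z)$ | $\alpha$ | $\langle T\rangle$ |
| $\nu$ | $1-b^2$ | $\kappa$ | $\langle(x-1)T\rangle$ |
| $\zeta$ | $\mathbb E(Z^2-1)\sigma(Z)$ | $\chi$ | $\langle(x^2-1)T\rangle$ |
| $\eta$ | $\frac12\mathbb E(Z^2-1)\sigma(Z)^2$ | $h(x)$ | $\alpha\sigma(x)^2+2b\kappa x(\sigma(x)-bx)$ |
| $m$ | $\langle x^2\rangle-1$ | $h_1,\ h_2$ | $\mathbb EZh(Z),\ \mathbb E(Z^2-1)h(Z)$ |
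| $\xi(x)$ | $b^2x+\nu$ | $\lambda$ | $h_2/2-b^2\alpha$ |
| $T(x)$ | $(1+\rho\theta\xi(x))^{-1}$ | $\rho^-$ | $\rho\theta b^2/(1+\rho\theta\nu)$ |
| $\gamma$ | $c\langle\xi^2T\tilde T\rangle$ | | |

Layer $\ell$ uses $(\sigma_\ell,c_\ell,\mu_{\ell-1},s_{\ell-1})$, where $\mu_\ell$ and $s_\ell$ are defined next.

**Theorem 1** (Limiting spectrum [1]–[3], [5]). Under Assumptions 1–3, the spectral distribution of $K_\ell$ converges weakly in probability to the compactly supported measure $\mu_\ell$ determined by $\int(1+\rho x)^{-1}d\mu_\ell=\alpha_\ell(\rho)$ for all $\rho>0$.

The cited works prove this under varying hypotheses. Appendix B derives it under ours, in the stronger form that we need.

Let $m_\ell=\int x^2d\mu_\ell-1$. Expanding $\alpha_\ell$ at $\rho=0$ gives the first recursion below, and the second defines $s_\ell$:

$$m_\ell=b_\ell^4m_{\ell-1}+c_\ell,\qquad s_\ell=b_\ell^2s_{\ell-1}+\tfrac12\zeta_\ell^2m_{\ell-1}. \tag{4}$$

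### B. Asymptotic Gaussianity

Let $\varphi_\rho(x)=\rho^{-1}\log(1+\rho x)$ for $\rho>0$, and let $\varphi_0(x)=x$. These functions are linearly independent, and we denote their span by $\mathcal F$. To each layer we attach a linear map $\mathcal T$ and a bilinear form $v$ on $\mathcal F$:

$$\mathcal T\varphi_\rho=\frac{\theta b^2}{1+\rho\theta\nu}\,\varphi_{\rho^-}+\theta\lambda\,\varphi_0, \tag{5}$$

$$v(\varphi_\rho,\varphi_{\tilde\rho})=-\frac{2}{\rho\tilde\rho}\log(1-\rho\tilde\rho\theta\tilde\theta\gamma)+c\,\theta\tilde\theta\,\Xi, \tag{6}$$

$$\begin{aligned}\Xi={}&\operatorname{Cov}(h(Z),\tilde h(Z))-2\alpha\tilde\alpha-4b^2\nu(\kappa\tilde\kappa+\alpha\tilde\kappa+\tilde\alpha\kappa)\\&+s\,h_1\tilde h_1+2m\lambda\tilde\lambda+2b^2(\lambda\tilde\chi+\tilde\lambda\chi).\end{aligned} \tag{7}$$

When $\rho\tilde\rho=0$, the first term of (6) is read as $2\theta\tilde\theta\gamma$. The logarithm is well defined, since (3) and the Cauchy–Schwarz inequality give

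$$\rho\tilde\rho\theta\tilde\theta\gamma\le\sqrt{(1-\theta)(1-\tilde\theta)}<1. \tag{8}$$

**Theorem 2** (CLT for linear spectral statistics). Let Assumptions 1–3 hold, and let $\varphi\in C^1([0,\infty))$ have a derivative of at most polynomial growth. Then

$$\operatorname{Tr}\varphi(K_L)-\mathbb E\operatorname{Tr}\varphi(K_L)\xrightarrow{\ \mathcal D\ }\mathcal N(0,V(\varphi)),$$

and the variance converges to $V(\varphi)$. For $\varphi\in\mathcal F$,

$$V(\varphi)=\sum_{\ell=1}^Lv_\ell(\varphi^{(\ell)},\varphi^{(\ell)}),\qquad \varphi^{(L)}=\varphi,\quad\varphi^{(\ell-1)}=\mathcal T_\ell\varphi^{(\ell)}. \tag{9}$$

For general $\varphi$, we have $V(\varphi)=\lim_kV(\psi_k)$ for any $\psi_k\in\mathcal F$ such that $\psi_k'\to\varphi'$ uniformly on the support of $\mu_L$.

*Proof:* See Appendix A. ∎

**Remark 1.** The $\ell$-th term of (9) is the variance created by $W_\ell$. The logarithm in (6) is what Gaussian features with the same covariance would produce. The nonlinearity adds $\Xi$. It also adds the term $\theta\lambda\varphi_0$ in (5), through which a fluctuation of the total feature power reaches the later layers. Joint convergence for several test functions follows by linearity.

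**Remark 2.** The statistic is centered at its exact mean. Theorem 1 gives this mean to leading order. We do not compute its lower-order corrections.

## IV. Outage Probability

### A. General Networks

For fixed $\rho>0$, set $\rho_L=\rho$ and $z_L=0$. Run the backward recursion

$$\rho_{\ell-1}=\frac{\rho_\ell\theta_\ell b_\ell^2}{1+\rho_\ell\theta_\ell\nu_\ell},\qquad z_{\ell-1}=\eta_\ell z_\ell+\rho_\ell\theta_\ell\lambda_\ell, \tag{10}$$

where $\theta_\ell$ and $\lambda_\ell$ are evaluated at $\rho_\ell$.

**Theorem 3** (CLT for the MI). Under Assumptions 1–3, $I(\rho)-\mathbb EI(\rho)$ converges in law to $\mathcal N(0,V_L(\rho))$, where

$$V_L(\rho)=\sum_{\ell=1}^L\Big[\rho_\ell^2\,v_\ell(\varphi_{\rho_\ell},\varphi_{\rho_\ell})+2\rho_\ell z_\ell\,v_\ell(\varphi_{\rho_\ell},\varphi_0)+z_\ell^2\,v_\ell(\varphi_0,\varphi_0)\Big]. \tag{11}$$

If $V_L(\rho)>0$, then, uniformly in $R_0$,

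$$\mathbb P\big(I(\rho)/2<R_0\big)=\Phi\Big(\frac{2R_0-\mathbb EI(\rho)}{\sqrt{V_L(\rho)}}\Big)+o(1).$$

*Proof:* At $\rho=0$ we have $\theta=\alpha=1$, $\kappa=0$, and $h=\sigma^2$, so $\mathcal T\varphi_0=\eta\varphi_0$. Starting from $\varphi=\rho\varphi_\rho$, (5) therefore gives $\varphi^{(\ell)}=\rho_\ell\varphi_{\rho_\ell}+z_\ell\varphi_0$. Apply Theorem 2. Uniformity follows from the continuity of $\Phi$. ∎

### B. Special Cases

For identity activations, $\lambda=\Xi=0$ and every $z_\ell$ vanishes. Then (11) is a sum of $L$ logarithms, which has the form of the two-hop variance in [16]. The next case shows what the nonlinearity changes.

**Proposition 1.** Let $X_0=I_n$, $L=2$, and $\sigma_1(x)=x$, and let $\sigma_2=\sigma$ have $b=0$. Put $\omega=\rho\theta/(1+\rho\theta)$, where $\theta+c_2\omega=1$. Then

$$V_2(\rho)=-2\log(1-c_2\omega^2)+c_2\omega^2\big(\mathbb E\sigma(Z)^4-3\big)+2c_1(1+c_2)\eta^2\omega^2. \tag{12}$$

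*Proof:* By (4), $m_1=c_1$ and $s_1=0$. In the second layer, $T\equiv\alpha=(1+\rho\theta)^{-1}$, $\kappa=0$, and $\lambda=\alpha\eta$. Hence $\Xi=\alpha^2(\mathbb E\sigma(Z)^4-3+2c_1\eta^2)$. Finally, $\rho_1=0$, $z_1=\omega\eta$, and $v_1(\varphi_0,\varphi_0)=2c_1$. Substitute these into (11). ∎

**Remark 3** (Failure of Gaussian equivalence). For $b=0$, the Gaussian equivalent model is an i.i.d. Gaussian matrix, whose variance is only the first term of (12). The true variance depends on the input dimension whenever $\eta\ne0$, although the limiting spectrum does not. An example is $\sigma(x)\propto\cos x-e^{-1/2}$.

## V. How Deep Can the Network Be?

Suppose all layers share the same $c$ and $\sigma$. We let $n\to\infty$ first and then increase $L$.

**Proposition 2.** If $|\eta|<1$, then $\sup_LV_L(\rho)<\infty$ for every $\rho$. If $|\eta|\ge1$, the limiting variance of $\operatorname{Tr}K_L$ is at least $2cL$.

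*Proof:* Let $|\eta|<1$. Then $\sigma$ is not linear, so $b^2<1$, and (4) bounds $m_\ell$ and $s_\ell$. We have $\alpha\le1$, $|\kappa|\le2$, $|\chi|\le2+m$, and $\gamma\le c(1+m)$. By (3), $\theta_\ell\ge(1+c\rho)^{-1}$ because $\rho_\ell\le\rho$. With (8), this bounds $\lambda_\ell$ and all values of $v_\ell$ in (11). By (10), $\rho_{\ell-1}\le b^2\rho_\ell$ and $|z_{\ell-1}|\le|\eta||z_\ell|+C\rho_\ell$. Both sequences decay geometrically in $L-\ell$, so (11) is bounded.

For the second claim, (6) gives

$$v(\varphi_0,\varphi_0)=c\big(\operatorname{Var}\sigma(Z)^2+sh_1^2+2m\eta^2\big).$$

Here $s\ge-1$ and $m\ge0$, and Bessel's inequality gives $\operatorname{Var}\sigma(Z)^2\ge h_1^2+2\eta^2$. Thus $v_\ell(\varphi_0,\varphi_0)\ge2c\eta^2$. It remains to use $V(\varphi_0)=\sum_\ell\eta^{2(L-\ell)}v_\ell(\varphi_0,\varphi_0)$. ∎

**Remark 4.** Integration by parts gives $\eta=\mathbb EZ\sigma(Z)\sigma'(Z)$. The normalized $\tanh$ has $0<\eta<1$. The identity and the normalized ReLU have $\eta=1$.

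## VI. Conclusion

We determined the fluctuations of the spectrum and the MI of nonlinear random networks of fixed depth. Each layer contributes an independent Gaussian term, computed after the test function is transferred backward through the later layers. The $O(1)$ correction to the mean, non-Gaussian weights, and depths growing with $n$ are not treated here.

## Appendix A: Proof of Theorem 2

Call a random sequence $K$ *regular in probability* if $\Lambda(K)$ is bounded in every $L^p$ and the limits in Definition 1 hold in probability. We use the following principle.

**(S)** If $\Delta_n(X)\to0$ along every deterministic sequence for which $X^TX$ is regular with parameters $(\mu,s)$, then $\Delta_n(X)\to0$ in probability whenever $X^TX$ is regular in probability with these parameters.

To see this, fix $\delta>0$. Bound $\Lambda$ by a large constant, and impose slowly decreasing thresholds on the other conditions. Rational $\rho$ suffice in (2). This gives sets of probability at least $1-\delta-o(1)$, and every selection from them is regular.

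**Lemma 1.** Each $K_\ell$ is regular in probability with parameters $(\mu_\ell,s_\ell)$.

In the next two lemmas, $K=X^TX$ is deterministic and regular, $K'$ is the kernel after one more layer, and $\varphi\in\mathcal F$. Let $\Psi(X)=\mathbb E\operatorname{Tr}\varphi(K')$.

**Lemma 2.** $\operatorname{Tr}\varphi(K')-\Psi(X)\xrightarrow{\mathcal D}\mathcal N(0,v(\varphi,\varphi))$.

**Lemma 3.** $\nabla\Psi(X)=2X(\mathcal T\varphi)'(K)+o(\sqrt n)$. At an arbitrary $X$, the local Lipschitz constant of $\Psi$ is at most $C\sqrt{n(1+\|K\|)}$.

Lemma 1 is proved in Appendix B, and Lemmas 2 and 3 in Appendix D. The theorem follows in four steps: a variance bound, a decomposition by layers, the addition of the Gaussian limits, and an approximation argument.

*Step 1.* Since $\sigma_\ell$ is Lipschitz, infinitesimal perturbations satisfy

$$\|dX_\ell\|_F\le Cn^{-1/2}\big(\|dW_\ell\|_F\|X_{\ell-1}\|+\|W_\ell\|\,\|dX_{\ell-1}\|_F\big),\qquad dX_0=0.$$

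Hence the map from the weights to $X_\ell$ has local Lipschitz constant at most $\Theta n^{-1/2}$. Here $\Theta$ is a polynomial in the $\|X_k\|$ and in the $\|W_k\|/\sqrt n$ with $k\ge2$. It is bounded in every $L^p$ by Lemma 1.

The Gaussian Poincaré inequality states that $\|f-\mathbb Ef\|_p\le C_p\|\,|\nabla f|\,\|_p$ for $p\ge2$, where $|\nabla f|$ is the local Lipschitz constant. It gives

$$\|f(X_\ell)-\mathbb Ef(X_\ell)\|_p\le C_pn^{-1/2}\big\|\Theta\,|\nabla f|(X_\ell)\big\|_p. \tag{13}$$

*Step 2.* Let $\varphi\in\mathcal F$, $F_\ell=\operatorname{Tr}\varphi^{(\ell)}(K_\ell)$, and $M_\ell=F_\ell-\mathbb E[F_\ell\mid X_{\ell-1}]$. Put

$$f(X_{\ell-1})=\mathbb E[F_\ell\mid X_{\ell-1}]-F_{\ell-1}.$$

The gradient of $\operatorname{Tr}\psi(X^TX)$ is $2X\psi'(K)$. By Lemmas 1 and 3 and (S), $n^{-1/2}|\nabla f|(X_{\ell-1})$ tends to zero in probability and is bounded in every $L^p$. Thus (13) gives $\operatorname{Var}f(X_{\ell-1})\to0$. Since $F_0$ is deterministic, telescoping yields

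$$F_L-\mathbb EF_L=M_1+\dots+M_L+o(1)\quad\text{in }L^2.$$

*Step 3.* By Lemma 2 and (S),

$$\mathbb E[e^{itM_\ell}\mid W_1,\dots,W_{\ell-1}]\to\exp\big(-t^2v_\ell(\varphi^{(\ell)},\varphi^{(\ell)})/2\big)$$

in probability, and hence in $L^1$. The limit is deterministic, so we can remove $M_L,\dots,M_1$ one at a time from the characteristic function of their sum. This proves the CLT with variance (9). By (13) with $p=4$, the variances also converge.

*Step 4.* We extend the class of test functions by a variance bound, as in [19]. For any admissible $\varphi$, (13), Hölder's inequality, and Lemma 1 give

$$\limsup_n\|\operatorname{Tr}\varphi(K_L)-\mathbb E\operatorname{Tr}\varphi(K_L)\|_2\le C\Big(\int|\varphi'|^4d\mu_L\Big)^{1/4}. \tag{14}$$

On the compact support of $\mu_L$, the closed span of the functions $(1+\rho x)^{-1}$, $\rho\ge0$, is an algebra, by partial fractions. It contains the constants and separates points, so it contains every continuous function. Choose $\psi_k\in\mathcal F$ as in the theorem and apply (14) to $\varphi-\psi_k$. Then $\sqrt{V(\psi_k)}$ is Cauchy, and both the CLT and the convergence of the variance pass to $\varphi$. ∎

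## Appendix B: Preliminary Results and Proof of Lemma 1

Fix $X$, with columns $x_a$, and let $K=X^TX$. For a standard Gaussian vector $w$, put

$$g=X^Tw,\quad y=\sigma(g),\quad\bar y=\mathbb Ey,\quad\Gamma=\mathbb Eyy^T,\quad q_A=y^TAy.$$

Then $K'=d^{-1}\sum_{i\le d}y_iy_i^T$ for i.i.d. copies $y_i$ of $y$, where $n/d\to c$.

### A. Feature Vectors

For a unit vector $u$, Gaussian concentration shows that $u^T(y-\bar y)$ is sub-Gaussian with constant $C\|K\|^{1/2}$. Also $|\bar y_a|\le C|K_{aa}-1|$.

For regular $K$, it follows that $\|\bar y\|$, $\|\Gamma\|$, and each moment of $u^Ty$ are bounded. The Poincaré inequality then gives

$$\operatorname{Var}q_A\le C\|A\|_F^2,\qquad\|q_A-\operatorname{Tr}A\Gamma\|_p\le C_p\|A\|\sqrt n. \tag{15}$$

For $t\in[0,1]$, let $w^t=tw+\sqrt{1-t^2}\,w'$ with $w'$ an independent copy of $w$. Define $g^t=X^Tw^t$, and define $Z^t$ from $Z$ in the same way. Write $\varepsilon=\varepsilon(K)$. Mehler's expansion gives, for $a\ne k$,

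$$\mathbb E\sigma(g_a)\sigma(g_k^t)=\bar y_a\bar y_k+tK_{ak}b_{(a)}b_{(k)}+\tfrac12t^2K_{ak}^2\big(\zeta^2+O(\varepsilon)\big)+O(|K_{ak}|^3), \tag{16}$$

where $b_{(a)}=\mathbb E\sigma'(g_a)=b+O(\varepsilon)$.

Put $R(t)=\mathbb E\sigma(Z)\sigma(Z^t)-b^2t$, so that $R(t)=O(t^2)$ and $R(1)=\nu$. Since $\|K\|_F=O(\sqrt n)$, (16) implies, uniformly in $t$,

$$\mathbb E\sigma(g)\sigma(g^t)^T=b^2tK+R(t)I+o(\sqrt n). \tag{17}$$

In particular, $\Gamma=\xi(K)+o(\sqrt n)$.

### B. Resolvents

Let $K$ be regular. We use the standard leave-one-out argument, as in [20]. Put $G=(I+\rho K')^{-1}$, let $G_i$ be the same matrix with $y_i$ omitted, and let $Q_i=y_i^TG_iy_i/d$. Then

$$G=G_i-\frac{\rho\,G_iy_iy_i^TG_i}{d(1+\rho Q_i)},\qquad y_i^TG=\frac{y_i^TG_i}{1+\rho Q_i},\qquad\|G-G_i\|_F\le1. \tag{18}$$

Because $G-G_i$ has rank at most one, Azuma's inequality shows that $\operatorname{tr}MG$ fluctuates by $O(n^{-1/2})$ in $L^p$ when $\|M\|=O(1)$. By (15), the same holds for $Q_i$. The Efron–Stein inequality and (18) give

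$$\operatorname{Var}(u^TGu')=O(1/n)\quad\text{for vectors }u,u'\text{ of bounded norm}. \tag{19}$$

Set $\theta_n=(1+\rho\mathbb EQ_1)^{-1}$ and $T_n=(I+\rho\theta_n\Gamma)^{-1}$. We have $G-T_n=\rho T_n(\theta_n\Gamma-K')G$, and (18) gives

$$\mathbb EK'G=\theta_n\Gamma\,\mathbb EG_1+\mathbb E\big[\big((1+\rho Q_1)^{-1}-\theta_n\big)y_1y_1^TG_1\big].$$

Test the last term against a matrix $M$ with $\|M\|_F=1$. By (15), the result is $O(n^{-1/2})\,O(\sqrt n)$. Hence $\|\mathbb EG-T_n\|_F=O(1)$.

It follows that $\mathbb EQ_1=d^{-1}\operatorname{Tr}\Gamma T_n+o(1)$. By (17), every limit point of $\theta_n$ solves (3). Therefore

$$(1+\rho Q_i)^{-1}\to\theta\ \text{ in every }L^p,\qquad\mathbb EG=T(K)+o(\sqrt n). \tag{20}$$

Call a sequence of symmetric matrices $A$ of bounded norm *$(\alpha,\kappa)$-flat* if $A^\circ=A-\alpha I$ satisfies

$$\sum_a(A^\circ_{aa})^2+\sum_a\big((A^\circ K)_{aa}-\kappa\big)^2=o(n).$$

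We have $T(K)=(1+\rho\theta\nu)^{-1}(I+\rho^-K)^{-1}$. If $\rho^->0$, then $T(K)K$ is an affine function of this resolvent. If $\rho^-=0$, then $T(K)$ is scalar. In both cases $T(K)$ is flat with the values $(\alpha,\kappa)$ of Table I, by (2) and $\varepsilon\to0$.

Let $\mathbb E_j$ denote conditioning on $y_1,\dots,y_j$. By (18)–(20), $\mathbb EG_1$ is flat with the same values. So are $G$ and $\mathbb E_jG_j$, in probability and uniformly in $j$.

### C. Proof of Lemma 1

We argue by induction, conditioning on $X=X_{\ell-1}$. First we bound $\Lambda(K')$ for arbitrary $K$, writing $\Lambda=\Lambda(K)$.

The matrix with independent sub-Gaussian rows $(y_i-\bar y)^T$ has operator norm at most $C_p\sqrt{n\Lambda}$ in $L^p$, by the usual net argument [21, Ch. 4]. Together with $\|\bar y\|^2\le C\Lambda$, this bounds $\|K'\|$.

Each entry of $K'-\Gamma$ is an average of $d$ independent centered variables, so it is $O((1+\Lambda)n^{-1/2})$ in $L^p$. The Poincaré inequality applied to each $\|y_i\|^2$ similarly gives $\operatorname{Tr}(K'-\Gamma)=O(1+\Lambda)$ in $L^p$.

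The functions $S_k(r)=\mathbb E\sigma(\sqrt rZ)^k$, $k=1,2$, are smooth for $r>0$, continuous at zero, and of at most linear growth. Thus, for all $r\ge0$,

$$|S_k(r)-S_k(1)|\le C|r-1|,\qquad|S_k(r)-S_k(1)-S_k'(1)(r-1)|\le C(r-1)^2.$$

Consequently $\sum_a(\Gamma_{aa}-1)^2$, $|\operatorname{Tr}\Gamma-n|$, and $|\mathbf 1^T\bar y|$ are at most $C\Lambda$. These estimates show that $\Lambda(K')$ is bounded in every $L^p$.

For the limits in Definition 1, (S) lets us take $K$ deterministic and regular.

- The entrywise bound, a union bound, and (16) give $\varepsilon(K')\to0$.
- The flatness of $G$ gives (2) with limit $\alpha(\rho)$. Since $\|K'\|$ is tight, this also proves Theorem 1.
- The variance of $n^{-1}\mathbf 1^TK'\mathbf 1$ is $O(1/n)$. Summing (16) at $t=1$ and using $\mathbf 1^T\bar y=O(1)$ shows that its mean tends to $1+b^2s+\zeta^2m/2$, which is (4). ∎

## Appendix C: Quadratic Forms in Nonlinear Features

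**Lemma 4.** Let $K$ be regular. Let $A$ be $(\alpha,\kappa)$-flat and $\tilde A$ be $(\tilde\alpha,\tilde\kappa)$-flat. Define $h$ and $\tilde h$ from these numbers as in Table I. Then

$$\mathbb E[w(\nabla_gq_A)^T]=X(2b^2A^\circ+h_2I)+o(\sqrt n), \tag{21}$$

$$\begin{aligned}\frac{\operatorname{Cov}(q_A,q_{\tilde A})}n={}&2\operatorname{tr}\xi(K)A^\circ\xi(K)\tilde A^\circ+\operatorname{Cov}(h(Z),\tilde h(Z))-4b^2\nu\kappa\tilde\kappa+sh_1\tilde h_1\\&+\tfrac12mh_2\tilde h_2+b^2\big(\tilde h_2\operatorname{tr}K^2A^\circ+h_2\operatorname{tr}K^2\tilde A^\circ\big)+o(1).\end{aligned} \tag{22}$$

*Proof:* We interpolate between two independent copies of $w$ and expand to third order. The point is that only single-sample terms survive in the third derivative.

*Step 1 (Reductions).* The coordinates of $w$ are orthonormal in $L^2$. Hence every random vector $U$ satisfies

$$\|\mathbb E[wU^T]\|_F^2\le\mathbb E\|U\|^2. \tag{23}$$

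Also $\nabla_gq_A=2\sigma'(g)\circ Ay$. By (15) and (23), we may delete the diagonals of $A^\circ$ and $\tilde A^\circ$.

We may also assume that $\sigma$ is smooth with bounded derivatives of all positive orders. Indeed, let $\sigma_\delta$ be a mollification of $\sigma$, renormalized to satisfy Assumption 2. The Lipschitz constants stay bounded, and $\sigma_\delta\to\sigma$ and $\sigma_\delta'\to\sigma'$ in Gaussian $L^4$. The entries of $Ay$ have bounded fourth moments, so

$$\lim_{\delta\to0}\limsup_n\,n^{-1}\mathbb E\|\nabla_gq_A^{\sigma}-\nabla_gq_A^{\sigma_\delta}\|^2=0.$$

By (23) and the Poincaré inequality, the normalized left sides of (21) and (22) are stable under this approximation. So are the right sides, because $b$ converges and $h$ converges in Gaussian $L^2$.

*Step 2 (Isolating one sample).* Write $\sigma_a=\sigma(g_a)$, and similarly for derivatives. Put

$$u_a=(Ay)_a=\alpha\sigma_a+u_a^\circ,\qquad p_a=\nabla_wu_a=\alpha\sigma'_ax_a+p_a^\circ,$$

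where $u_a^\circ=\sum_kA^\circ_{ak}\sigma_k$ and $p_a^\circ=\sum_kA^\circ_{ak}\sigma_k'x_k$. We write $U_a\approx U_a'$ if $n^{-1}\sum_a\|U_a-U'_a\|_p^p\to0$ for every $p$.

For fixed $a$, the variables $\hat g_k=g_k-K_{ka}g_a/K_{aa}$ are jointly independent of $g_a$. Define $\hat u_a$ and $\hat p_a$ by replacing $g_k$ with $\hat g_k$ in $u_a^\circ$ and $p_a^\circ$. We claim that

$$\langle p_a^\circ,x_a\rangle\approx b\kappa,\qquad p_a^\circ\approx\hat p_a,\qquad u_a^\circ\approx b\kappa g_a+\hat u_a,\qquad\mathbb E\hat u_a\approx0. \tag{24}$$

Since $A^\circ_{aa}=0$, we have $\sum_k|A^\circ_{ak}K_{ka}|\le C$ and $\sum_k(A^\circ_{ak}K_{ka})^2\le C\varepsilon^2$. The four claims follow in turn.

- The sum $\langle p^\circ_a,x_a\rangle=\sum_kA^\circ_{ak}K_{ka}\sigma'_k$ has mean $b(A^\circ K)_{aa}+O(\varepsilon)$. By the Poincaré inequality, its fluctuation is $O(\varepsilon)$.
- We have $\|p^\circ_a-\hat p_a\|\le C\varepsilon|g_a|$.
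- Taylor's formula gives $\hat u_a=u_a^\circ-g_a\langle p_a^\circ,x_a\rangle/K_{aa}+O(\varepsilon g_a^2)$.
- We have $\mathbb Eu_a^\circ=(A^\circ\bar y)_a$ and $\|A^\circ\bar y\|=O(1)$.

*Step 3 (First two derivatives).* By (24), $2\mathbb E\sigma'_au_a\approx\mathbb Eh'(Z)=h_1$. The diagonal entries of $\mathbb E\nabla_g^2q_A$ are

$$2\mathbb E(\alpha\sigma_a'^2+\sigma_a''u_a)\approx\mathbb Eh''(Z)=h_2.$$

Its off-diagonal entries are $2A_{ak}\mathbb E\sigma'_a\sigma'_k=2A_{ak}(b^2+O(\varepsilon))$. Thus

$$\mathbb E\nabla_gq_A=h_1\mathbf 1+o(\sqrt n),\qquad\mathbb E\nabla^2_gq_A=2b^2A^\circ+h_2I+o(\sqrt n). \tag{25}$$

Gaussian integration by parts now gives (21).

Let $H(t)=\mathbb Eq_A(w)q_{\tilde A}(w^t)$, so that the desired covariance is $H(1)-H(0)$. The Gaussian interpolation formula states that

$$H^{(r)}(t)=\mathbb E\langle\nabla_w^rq_A(w),\nabla_w^rq_{\tilde A}(w^t)\rangle.$$

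Hence (25) yields

$$\frac{H'(0)}n=(1+s)h_1\tilde h_1+o(1),\qquad\frac{H''(0)}n=\operatorname{tr}K(2b^2A^\circ+h_2I)K(2b^2\tilde A^\circ+\tilde h_2I)+o(1). \tag{26}$$

*Step 4 (Third derivative).* Direct differentiation gives

$$\nabla_w^3q_A=2\operatorname{Sym}\sum_ax_a\otimes x_a\otimes f_a,\qquad f_a=\sigma_a'''u_ax_a+3\sigma_a''p_a,$$

where $\operatorname{Sym}$ averages over permutations of the three factors. In this step, tilded vectors and variables are computed from $\tilde A$ and $w^t$. Then

$$H'''(t)=\frac43\,\mathbb E\sum_{a,k}\Big[K_{ak}^2\langle f_a,\tilde f_k\rangle+2K_{ak}\langle f_a,x_k\rangle\langle x_a,\tilde f_k\rangle\Big].$$

The matrices with columns $x_a$, $p_a$, and $\tilde p_a$ have deterministically bounded operator norms. The terms with $a\ne k$ are therefore bounded by finitely many sums of the form

$$\varepsilon\sum_{a,k}|r_a||\tilde r_k||M_{ak}||M'_{ak}|,$$

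where $\|M\|,\|M'\|\le C$ and the scalars $r_a,\tilde r_k$ are bounded in $L^2$. Every row and column sum of $|M_{ak}||M'_{ak}|$ is at most $\|M\|\|M'\|$. Using $2|r_a\tilde r_k|\le r_a^2+\tilde r_k^2$, we find that these terms contribute $O(\varepsilon n)$.

For $a=k$, split $f_a$ into its components parallel and orthogonal to $x_a$. By (24), the summand, including the factor $4/3$, is

$$\approx\big(h'''(g_a)+2\sigma'''(g_a)\hat u_a\big)\big(\tilde h'''(g_a^t)+2\sigma'''(g_a^t)\hat{\tilde u}_a\big)+12\sigma''(g_a)\sigma''(g_a^t)\big(\langle\hat p_a,\hat{\tilde p}_a\rangle-b^2\kappa\tilde\kappa\big).$$

Here we used $h'''(x)=2\alpha(\sigma\sigma'''+3\sigma'\sigma'')+2b\kappa(x\sigma'''+3\sigma'')$. The hatted variables are jointly independent of $(g_a,g_a^t)$.

Put $P_1=\operatorname{tr}A^\circ K\tilde A^\circ-\kappa\tilde\kappa$ and $P_0=\operatorname{tr}A^\circ\tilde A^\circ$. By (24) and (17),

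$$\frac1n\sum_a\mathbb E\hat u_a\hat{\tilde u}_a=\frac1n\sum_a\mathbb Eu_a^\circ\tilde u_a^\circ-b^2\kappa\tilde\kappa t+o(1)=b^2tP_1+R(t)P_0+o(1).$$

Likewise, $K\circ\mathbb E\sigma'(g)\sigma'(g^t)^T=b^2K+R'(t)I+o(\sqrt n)$ gives

$$\frac1n\sum_a\mathbb E\langle\hat p_a,\hat{\tilde p}_a\rangle-b^2\kappa\tilde\kappa=b^2P_1+R'(t)P_0+o(1).$$

For $r=2,3$, we have $\mathbb E\sigma^{(r)}(Z)\sigma^{(r)}(Z^t)=R^{(r)}(t)$. Therefore, uniformly in $t$,

$$\frac{H'''(t)}n=\mathbb Eh'''(Z)\tilde h'''(Z^t)+4R'''(b^2tP_1+RP_0)+12R''(b^2P_1+R'P_0)+o(1).$$

Up to $o(1)$, the right side is $J'''(t)$, where

$$J(t)=\mathbb Eh(Z)\tilde h(Z^t)+4b^2P_1\,tR(t)+2P_0R(t)^2.$$

*Step 5 (Assembly).* Since $R(t)=O(t^2)$, we have $J'(0)=h_1\tilde h_1$ and $J''(0)=h_2\tilde h_2$. Also,

$$J(1)-J(0)=\operatorname{Cov}(h(Z),\tilde h(Z))+4b^2\nu P_1+2\nu^2P_0.$$

Taylor's formula for $H/n-J$ gives

$$\frac{H(1)-H(0)}n=J(1)-J(0)+\Big(\frac{H'(0)}n-J'(0)\Big)+\frac12\Big(\frac{H''(0)}n-J''(0)\Big)+o(1).$$

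Inserting (26) and $\xi(K)=b^2K+\nu I$ yields (22). ∎

## Appendix D: Proofs of Lemmas 2 and 3

The matrix determinant lemma gives

$$\operatorname{Tr}\varphi_\rho(K')=\operatorname{Tr}\varphi_\rho(K'-y_iy_i^T/d)+\varphi_\rho(Q_i). \tag{27}$$

This also holds for $\rho=0$.

### A. Proof of Lemma 2

We use the martingale method of [9], with Lemma 4 in place of the covariance formula for independent coordinates.

*Step 1 (Martingale differences).* By (27), the martingale differences of $\operatorname{Tr}\varphi_\rho(K')$ are $(\mathbb E_j-\mathbb E_{j-1})\varphi_\rho(Q_j)$. Expand $\varphi_\rho$ around $d^{-1}\operatorname{Tr}\Gamma G_j$, which does not depend on $y_j$. By (15) and (20), the differences equal

$$D_j=\frac\theta d\big(y_j^TA_jy_j-\operatorname{Tr}A_j\Gamma\big),\qquad A_j=\mathbb E_jG_j,$$

up to martingale differences that are uniformly $o(n^{-1/2})$ in $L^2$. These errors sum to $o(1)$ in $L^2$. Moreover, $\sum_j\mathbb ED_j^4=O(1/n)$.

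The martingale CLT [22, Cor. 3.1] states that, under this Lyapunov condition, the sum is asymptotically Gaussian if the sum of conditional variances converges in probability to a constant. By bilinearity, it remains to prove

$$\sum_j\mathbb E_{j-1}D_j\tilde D_j\to v(\varphi_\rho,\varphi_{\tilde\rho})\quad\text{in probability}. \tag{28}$$

*Step 2 (Conditional covariances).* The matrix $A_j$ is measurable with respect to $y_1,\dots,y_{j-1}$ and is flat in probability. The argument for (S) thus lets us apply (22) conditionally. The errors are bounded, so they vanish in $L^1$ uniformly in $j$.

By (20) and the concentration of traces,

$$\operatorname{tr}K^2A_j^\circ\to\chi-\alpha m,\qquad\operatorname{tr}\xi(K)^2A_j\to\alpha+b^4\chi+2b^2\nu\kappa,\qquad\operatorname{tr}\xi(K)^2\to1+b^4m.$$

Substitute $A_j^\circ=A_j-\alpha I$ and $h_2=2\lambda+2b^2\alpha$ into (22), and collect terms. With $\Xi$ as in (7), this gives

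$$\mathbb E_{j-1}D_j\tilde D_j=\frac{\theta\tilde\theta}d\big(2\tau_j+c\,\Xi+o(1)\big),\qquad\tau_j=\frac1d\operatorname{Tr}\Gamma A_j\Gamma\tilde A_j. \tag{29}$$

*Step 3 (The two-resolvent term).* Let $G^*$ be the resolvent at $\tilde\rho$ built from $y_1,\dots,y_j$ and independent copies of $y_{j+1},\dots,y_d$. By (18) and Azuma's inequality, both $\tau_j$ and $d^{-1}\operatorname{Tr}\Gamma G\Gamma G^*$ equal

$$\bar\tau_j:=d^{-1}\mathbb E\operatorname{Tr}\Gamma G\Gamma G^*$$

up to $o(1)$ in $L^p$. With $T_\Gamma=(I+\rho\theta\Gamma)^{-1}$, the resolvent identity gives

$$\bar\tau_j=\frac1d\mathbb E\operatorname{Tr}T_\Gamma\Gamma G^*\Gamma+\frac{\rho\theta}d\mathbb E\operatorname{Tr}\Gamma G\Gamma G^*\Gamma T_\Gamma-\frac\rho{d^2}\sum_i\mathbb E\,y_i^TG\Gamma G^*\Gamma T_\Gamma y_i.$$

The first term tends to $\gamma$, by (17) and (20).

In the $i$-th summand of the last term, use (18) to remove $y_i$ from $G$, and also from $G^*$ if $i\le j$. By (15) and (20), the leading parts cancel the second term up to $o(1)$. For each $i\le j$, the rank-one correction to $G^*$ leaves the additional term

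$$\frac{\rho\tilde\rho\theta\tilde\theta}d\,\mathbb E\Big[\frac{y_i^TG_i\Gamma G^*_iy_i}d\cdot\frac{y_i^TG_i^*\Gamma T_\Gamma y_i}d\Big]+o(1/n)=\frac{\rho\tilde\rho\theta\tilde\theta}d\,\bar\tau_j\gamma+o(1/n).$$

Hence, uniformly in $j$,

$$\bar\tau_j=\gamma+\frac jd\,\rho\tilde\rho\theta\tilde\theta\gamma\,\bar\tau_j+o(1).$$

By (8), we can solve for $\bar\tau_j$. Summing (29) then gives the limit

$$\theta\tilde\theta\Big(\int_0^1\frac{2\gamma\,dr}{1-r\rho\tilde\rho\theta\tilde\theta\gamma}+c\,\Xi\Big).$$

This equals (6), which proves (28). ∎

### B. Proof of Lemma 3

By linearity, take $\varphi=\varphi_\rho$. Suppose first that $X$ has no zero column. Then each $g_a$ has a density, and we may differentiate under the expectation. By (27) and the exchangeability of the rows,

$$\nabla\Psi(X)=\mathbb E\big[(1+\rho Q_1)^{-1}\,w_1(\nabla_gq_{G_1})^T\big],$$

where $w_1$ is the first row of the weight matrix, written as a column, and $\nabla_gq_{G_1}$ is evaluated at $X^Tw_1$.

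This gradient is continuous on the set of such $X$, because $\sigma'(\langle x,w\rangle)$ is continuous in $L^2$ at every $x\neq0$. By (23), its Frobenius norm is at most

$$C(\mathbb E\|y\|^2)^{1/2}\le C\sqrt{n(1+\|K\|)}.$$

Since $\Psi$ is continuous, the Lipschitz bound extends to all $X$.

Now let $K$ be regular. By (20) and (23), replacing $(1+\rho Q_1)^{-1}$ with $\theta$ costs $o(\sqrt n)$. Since $G_1$ is independent of $w_1$, we may then replace it with $\mathbb EG_1$. This matrix is flat and equals $T(K)+o(\sqrt n)$. Therefore (21) gives

$$\nabla\Psi(X)=2\theta X\big(b^2T(K)+\lambda I\big)+o(\sqrt n).$$

By (5), $(\mathcal T\varphi_\rho)'=\theta(b^2T+\lambda)$, which completes the proof. ∎
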